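# The Optimal Throughput Cost of Physical Layer Security in Poisson Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the throughput of a large wireless network must fall as its secrecy outage probability $\epsilon$ is driven to zero. Sources and eavesdroppers form independent Poisson point processes, and links have Rayleigh fading with path loss exponent $\alpha>2$. The eavesdroppers collude, decode optimally, and have unknown locations. The legitimate nodes may use any protocol, including relaying, feedback and jamming. When the ratio of eavesdroppers to sources is below a constant, the best throughput is of order exactly $(\ln\frac1\epsilon)^{1-\alpha/2}$. We also find the end-to-end throughput as a joint function of $\epsilon$ and the source-destination distance $r$, within constant factors for $\alpha<3$ and within a power of $\ln r$ for $\alpha\ge3$. The protocol that attains it extends to arbitrary eavesdropper distributions.

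## I. Introduction

Wyner [1] showed that channel noise can replace a secret key. For a network, the basic question is how much throughput such secrecy costs. Zhou, Ganti, Andrews and Hjørungnes [2] made this quantitative through the *secrecy transmission capacity*, the confidential rate per unit area under a connection outage constraint $\sigma$ and a secrecy outage constraint $\epsilon$. They analyzed single-hop Wyner codes against non-colluding eavesdroppers that treat interference as noise, and found high security to be very expensive. Their throughput bound reaches zero at a positive value of $\epsilon$, unless transmitters can inspect a guard zone for eavesdroppers. They posed end-to-end throughput and the effect of the eavesdropper distribution as open problems. Later work evaluated other specific schemes in this framework, such as multi-antenna transmission [3].

Multi-hop secrecy has mostly been studied through scaling laws in the number of nodes. Koyluoglu, Koksal and El Gamal [4] retain the usual multi-hop scaling against colluding eavesdroppers of vanishing density, provided that nearby eavesdroppers are detected. Capar, Goeckel, Liu and Towsley [5] handle non-colluding eavesdroppers at unknown locations by sending shares along separated paths. Zhang, Fu and Wang [6] study jamming by receivers. Cooperative beamforming is used in [7] against polynomially fewer eavesdroppers than nodes, and in [8] with unknown locations. To our knowledge, the best dependence of throughput on $\epsilon$ over all protocols has not been determined.

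### A. Approach and Contributions

Put $\Lambda=\ln(1/\epsilon)$ and

$$
\Psi(r,\Lambda)=r^{\min\{1,\alpha-2\}}+\Lambda^{\alpha/2-1}+\mathbf 1_{\{3<\alpha<4\}}\,r^{4-\alpha}\Lambda^{\alpha-3}. \tag{1}
$$

Our main result, Theorem 4, is that the secrecy transmission capacity over all protocols has order $1/\Psi$, up to a power of $\ln r$ when $\alpha\ge3$. The first term of (1) is the cost of distance, and the other two are the cost of security. The upper bound holds at every eavesdropper density. The lower bound needs the density ratio to be below a constant depending only on $\alpha$.

The upper bound comes from a rare event in which eavesdroppers form a wall around a group of sources. A protocol cannot anticipate where the wall will appear, so on average it carries little power across it. The lower bound comes from a hierarchy in which a few safe parts of a square provide secure communication to the whole square, although nobody knows which parts are safe. This construction also replaces the empty guard zone by a density condition that applies to any eavesdropper distribution (Theorem 3).

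Several ingredients are borrowed. The converse uses the interactive secret key bound of [9], [10] and the auxiliary observer of Gohari and Anantharam [11]. The protocol uses hierarchical cooperation [12], artificial noise [13], coset secret sharing [14], multipath routing of shares [5], and remote generation of noise [15]. Its secrecy proof is a composition argument in the style of [16].

Section II gives the model and Section III the upper bound. Sections IV and V construct the protocol. Section VI discusses the resulting tradeoff, and Section VII concludes.

## II. System Model and Capacity Formulation

The sources form a Poisson point process (PPP) of density $\lambda_l$ in $[0,M]^2$, where $M\to\infty$. Each has a destination at distance $r\ge1$ in an independent uniform direction. Sources and destinations are called *nodes*, and all can transmit and receive. The eavesdroppers form an independent PPP of density $\lambda_e>0$ in the plane. In each channel use, node $i$ and eavesdropper $e$ receive

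$$
Y_i=\sum_{j\ne i}h_{ij}X_j+\nu_i,\qquad Z_e=\sum_j g_{ej}X_j+\nu_e .
$$

Given the positions, all gains are independent, and a link of length $s$ has gain $\mathcal{CN}(0,s^{-\alpha})$. The gains are constant in time. The noises are i.i.d. $\mathcal{CN}(0,1)$. Thermal noise, neglected in [2], must be kept because general protocols can cancel interference.

The nodes know their own positions $x_j$ and gains $h_{ij}$, collectively denoted by $\omega$. They know nothing of the eavesdroppers' positions or gains. The eavesdroppers know all positions and gains.

A *protocol* assigns to each $\omega$, measurably, a set of served pairs and a sequence of codes with block length $n\to\infty$. Each served pair $i$ has an independent uniform message $W_i$ of rate $R$, which must be decoded with vanishing error probability. A node's input may depend on its message, its past outputs, private randomness and public randomness. Its expected time-averaged power is at most $P$. There are no pre-shared secrets. The eavesdroppers see the public randomness, and we condition on it implicitly.

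For a given eavesdropper realization, a served pair $i$ is *secure* if

$$
I\big(W_i;Z^n,(W_k)_{k\ne i}\big)=o(n),
$$

where $Z^n$ contains the observations of all eavesdroppers. There are two outage probabilities.

- **Connection outage:** the expected number of unserved pairs, divided by $\lambda_lM^2$.
- **Secrecy outage:** the expected number of served but insecure pairs, divided by $\lambda_lM^2$.

A rate $R$ is achievable if these can be kept at most $\sigma$ and $\epsilon$, respectively, for all large $M$. Following [2], the secrecy transmission capacity is

$$
\tau(r,\epsilon)=(1-\sigma)\lambda_l\sup R .
$$

We fix $\sigma\in(0,1)$ and assume $\Lambda\ge1$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on $\alpha,\lambda_l,\lambda_e,P,\sigma$, but never on $r,\epsilon,M$.

We use the following standard bound [17, Thm. 4.4.5]. Suppose a matrix $H$ has independent centered Gaussian entries of variance at most $v$, and its two dimensions sum to at most $d$. Then, with absolute constants,

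$$
\mathbb P\big(\|H\|^2>t^2vd\big)\le e^{-ct^2d}\quad(t\ge C),\qquad \mathbb E\|H\|^2\le Cvd. \tag{2}
$$

## III. An Upper Bound for All Protocols

Fix a protocol and lengths $\ell\in[1/2,r/2]$ and $w\ge1$. Cover $[0,M]^2$ by grid squares of side $\ell$. For one such square $Q$, let $A$ be the set of nodes inside it and $B$ the set outside. Let $n_Q$ be the number of served sources in $A$. Their destinations all lie in $B$. A node is *near* if it is within distance $w$ of $\partial Q$, and *far* otherwise.

### A. Power Crossing a Cut

Put $u=\min(\ell,w)^2w^{-\alpha}$ and

$$
a_j=\sum_{i\text{ across }\partial Q\text{ from }j}\big(|h_{ij}|^2+|x_i-x_j|^{-\alpha}\big),\qquad b_j=\sum_{k\ne j}|x_k-x_j|^{-\alpha},
$$

$$
\mathcal L=\sum_{j\text{ near}}\big[1+\ln(1+b_j)+\ln(1+a_j/u)\big].
$$

Let $H_{BA}$ be the gain matrix from $A$ to $B$. Let $X^{\rm far}$ be the input vector with its near coordinates set to zero. Write $F_n$ for the time-averaged expectation, given $\omega$, of $\|H_{BA}X_A^{\rm far}\|^2+\|H_{AB}X_B^{\rm far}\|^2$. Finally, define

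$$
\Delta=\liminf_nF_n+u\mathcal L+\sum_{j\text{ far}}a_j,
$$

$$
\phi(s)=\ell\min(\ell,s)s^{2-\alpha},\qquad \Xi=\Big(\sum_{k\ge0}\sqrt{\phi(2^kw)}\Big)^2 .
$$

**Lemma 1.** *Let $\bar{\mathbb E}$ average over $\omega$ and a uniformly chosen $Q$. For large $M$, we have $\bar{\mathbb E}\mathcal L\lesssim w(w+\ell)$ and $\bar{\mathbb E}\Delta\lesssim\Xi$.*

*Proof:* The sources and the destinations are each contained in a PPP of density $\lambda_l$. By Campbell's formula, a node at distance $x$ from $\partial Q$ has

$$
\mathbb Ea_j\lesssim\min(\ell,x)^2x^{-\alpha}.
$$

This includes its partner, which contributes at most $2r^{-\alpha}\mathbf 1_{\{r\ge x\}}$. Also $\mathbb E\ln(1+b_j)\lesssim1$, since $\ln(1+\cdot)$ is subadditive and $\ln(1+|z|^{-\alpha})$ is integrable over the plane.

The set at distance $x$ from $\partial Q$ has length $O(\ell+x)$. Using Jensen's inequality for the first estimate, we get

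$$
\mathbb E\mathcal L\lesssim\int_0^w\Big(1+\ln\frac wx\Big)(\ell+x)\,dx\lesssim w(w+\ell),\qquad \mathbb E\sum_{j\text{ far}}a_j\lesssim\sum_k\phi(2^kw).
$$

Since $uw(w+\ell)\asymp\phi(w)$, it remains to bound $F_n$.

All links in $F_n$ have length at least $w$. Keep those with length in $[s,2s)$, where $s=2^kw$, and split the resulting matrices into blocks using a grid of side $s$. Each grid box occurs in boundedly many blocks. A block with $p$ rows and $q$ columns therefore contributes at most $CPq$ times its squared norm, whatever the joint law of the inputs. By (2), this has expectation $O(s^{-\alpha}\mathbb E[(p+q)q])=O(s^{4-\alpha})$. There are three cases.

- If $s\le\ell$, only $O(\ell/s)$ blocks occur.
- If $s>\ell$, the links leaving $Q$ occupy $O(1)$ blocks. In these, $\mathbb E[(p+q)q]\lesssim s^2\ell^2$.
- If $s>\ell$, the links entering different squares $Q$ use disjoint rows. Stacked together, they form one matrix with $O(M^2/s^2)$ blocks. Its contribution is averaged over order $M^2/\ell^2$ squares.

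In each case the average contribution is $O(\phi(s))$. Minkowski's inequality gives $\bar{\mathbb E}F_n\lesssim\Xi$, and Fatou's lemma completes the proof. ∎

### B. A Wall of Eavesdroppers

Write $\operatorname{mmse}(U|J)=\mathbb E\|U-\mathbb E[U|J]\|^2$. If $\nu$ is a standard complex Gaussian vector independent of $(U,J)$, the maximum entropy bound gives, in nats,

$$
h(U+\nu|J)-h(\nu)\le\operatorname{mmse}(U|J). \tag{3}
$$

Let $W$ collect the $n_Q$ messages originating in $A$.

**Lemma 2.** *Let $J=(J_A,J_B)$, where $J_A$ and $J_B$ are outputs of memoryless channels with inputs $X_A$ and $X_B$, respectively. Suppose their noises are independent of each other and of the network. Then*

$$
H(W|J^n)\le o(n)+\sum_t\big[\operatorname{mmse}(H_{BA}X_{A,t}|J_{A,t})+\operatorname{mmse}(H_{AB}X_{B,t}|J_{B,t})\big].
$$

*Proof:* Let $V_A,V_B$ be the knowledge accumulated on the two sides, and let $J^-$ be the past of $J$. Initially $I(V_A;V_B|J^-)=0$. Each side knows its own inputs, so a channel use gives $B$ the new information $Y'=H_{BA}X_A+\nu_B$, and symmetrically for $A$. We reveal these one at a time. Since $X_A$ is a function of $V_A$,

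$$
\begin{aligned}
I(V_A;V_B,Y'|J^-,J_A)&\le I(V_A,J_A;V_B|J^-)+I(V_A,V_B,J^-;Y'|J_A)\\
&=I(V_A;V_B|J^-)+I(X_A;Y'|J_A).
\end{aligned}
$$

Apply (3), and sum over both directions and all times. At the end, Fano's inequality gives $H(W|J^n)\le I(V_A;V_B|J^n)+o(n)$. ∎

Real eavesdroppers hear both sides at once, so Lemma 2 does not apply with $J=Z$. This is what makes cooperative jamming possible. The next lemma shows that a wall of eavesdroppers nearly separates the two sides.

**Lemma 3.** *There is a constant $C_0$ with the following property. If $n_QR>C_0\Delta$, then, given $\omega$, some served pair with source in $Q$ is insecure with probability at least $\frac12e^{-C\mathcal L}$. If $w=1$, then $n_QR\le C_0\Delta$ regardless of secrecy.*

*Proof:* For each near node $j$, define $\delta_j$ by

$$
\delta_j^{-\alpha}=2^\alpha(1+b_j)(1+a_j/u).
$$

This radius is less than half the distance from $j$ to any other node. Let $\mathcal E$ be the event that every near node $j$ has an eavesdropper $e$ within distance $\delta_j$ with $|g_{ej}|^2\ge|x_e-x_j|^{-\alpha}$. The discs are disjoint, so

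$$
\mathbb P(\mathcal E|\omega)=\prod_j\big(1-\exp(-\pi\lambda_e\delta_j^2\,\mathrm e^{-1})\big)\ge e^{-C\mathcal L}.
$$

Condition on $\mathcal E$. Let $e(j)$ be the closest such eavesdropper to $j$, and discard all others. The phases of the gains $g_{e(j)j}$ remain independent and uniform. Given the positions, the other gains $g_{e(j)k}$ remain independent centered Gaussians, with variance at most $2^\alpha|x_j-x_k|^{-\alpha}$. The inputs are independent of all these gains.

Let $O_j$ be the sum of $g_{e(j)k}X_k$ over nodes $k$ across the cut from $j$. With fresh unit noises $\nu'_j$, put

$$
J_j=Z_{e(j)}-O_j+\nu'_j .
$$

Grouped by side, these observations satisfy the hypothesis of Lemma 2. Memorylessness and (3) also give

$$
I(W;J^n|Z^n)\le\sum_tI(X_t;J_t|Z_t)\le\sum_t\operatorname{mmse}(O_t|Z_t).
$$

If all $n_Q$ pairs are secure, the chain rule gives $I(W;Z^n)=o(n)$. Since $H(W|Z^n)\le H(W|J^n)+I(W;J^n|Z^n)$, we obtain $n_QR\lesssim\liminf_nD_n$, where $D_n$ is the time average of

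$$
\operatorname{mmse}(H_{BA}X_A|J_A)+\operatorname{mmse}(H_{AB}X_B|J_B)+\operatorname{mmse}(O|Z).
$$

We bound the average of $D_n$ over the eavesdroppers. Estimate each far input by zero. Estimate a near input $X_j$ by $J_j/g_{e(j)j}$ in the first two terms, and by $Z_{e(j)}/g_{e(j)j}$ in the third. Its averaged squared error is at most

$$
\delta_j^\alpha(2+2^\alpha Pb_j)\lesssim u/a_j .
$$

The uniform phases make these errors orthogonal to each other and to the far inputs. The first two terms thus average to at most $F_n+Cu\mathcal L$.

In the third term, the coefficients $g_{e(j)k}$ in $O_j$ are centered and independent. They are also independent of the errors on the opposite side, which involve other eavesdroppers only. That term therefore averages to at most $Cu\mathcal L+C\sum_{k\text{ far}}a_k$.

By Fatou's lemma, $\mathbb E[\liminf D_n\,|\,\omega,\mathcal E]\lesssim\Delta$. Markov's inequality proves the first claim.

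If $w=1$, then $1/4\le u\le1$. For near $j$, take instead $J_j=X_j+\mathcal{CN}(0,(1+a_j)^{-1})$. Then

$$
I(W;J^n)\le n\sum_{j\text{ near}}\ln\big(1+P(1+a_j)\big)\lesssim n\mathcal L .
$$

Lemma 2 gives $H(W|J^n)\le n(F_n+\mathcal L)+o(n)$. Adding the two bounds proves the second claim. ∎

**Theorem 1.** *For every $\lambda_e>0$ and $\alpha\ne3$, we have $\tau(r,\epsilon)\lesssim1/\Psi(r,\Lambda)$. For $\alpha=3$, we have $\tau\lesssim\min\{\Lambda^{-1/2},(1+\ln r)^2/r\}$.*

*Proof:* The connection constraint gives $\bar{\mathbb E}n_Q\gtrsim\ell^2$, while $\bar{\mathbb E}n_Q^2\lesssim\ell^4$. By the Paley–Zygmund inequality, Lemma 1 and Markov's inequality, the three bounds

$$
n_Q\ge c\ell^2,\qquad \Delta\le C\Xi,\qquad \mathcal L\le Cw(w+\ell)
$$

hold together with probability bounded away from zero. If $R$ exceeds a large multiple of $\Xi/\ell^2$, Lemma 3 then yields

$$
\epsilon\ge c\ell^{-2}e^{-Cw(w+\ell)}\ge e^{-C_1w(w+\ell)} .
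$$

Hence $R\lesssim\Xi/\ell^2$ whenever $C_1w(w+\ell)<\Lambda$. By the second claim of Lemma 3, the same holds whenever $w=1$. We make three choices.

1. Take $\ell=r/2$ and $w=1$. Then $\Xi/\ell^2$ is $O(r^{2-\alpha})$ for $\alpha<3$, $O((1+\ln r)^2/r)$ for $\alpha=3$, and $O(1/r)$ for $\alpha>3$.
2. Take $\ell=1/2$ and $w=c\sqrt\Lambda$. This gives $R\lesssim\Lambda^{1-\alpha/2}$. If $c\sqrt\Lambda<1$, that bound already follows from the first choice.
3. For $3<\alpha<4$ and $\sqrt\Lambda\le r\le c\Lambda$, take $\ell=r/2$ and $w=c\Lambda/r$. This gives $R\lesssim w^{3-\alpha}/r\asymp r^{\alpha-4}\Lambda^{3-\alpha}$.

Outside the last range, the third term of (1) is at most a constant times the sum of the other two. ∎

## IV. Secure Cooperation Without a Guard Zone

Changing the unit of length changes $r$ and $P$ by constant factors and preserves $\lambda_e/\lambda_l$. In Sections IV and V we may therefore take $\lambda_l$ to be a large constant depending only on $\alpha$.

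Let $K$ be a large multiple of 4, also depending only on $\alpha$. A *cell* is a square of side $w=K^j$, $j\ge1$, with corners in $(w/4)\mathbb Z^2$. Cells of one side form 16 tilings. A cell has $K^2$ *children* of side $m=w/K$, which are cells or unit squares. The *core* of a square is the concentric square of half its side. In each unit square whose core contains a source, one such source is chosen as a *relay*.

### A. Stars

A *star* consists of a cell or unit square $S$ of side $m$, together with a set $U$ of nodes outside $S$. With $w=Km$, we require that $|U|\le w^2$ and that $U$ lie within distance $2w$ of every point of $S$. The stars of a cell $Q$ are obtained by letting $S$ be a child and $U$ the relays of $Q\setminus S$.

Stars operate periodically. A star is active together with the corresponding stars of the squares $S+\rho w\mathbb Z^2$, where $\rho\ge8$ is an integer constant.

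Put $N=\lceil m^2/8\rceil$. The first requirement on a star is the following.

**(C1)** The core of $S$ contains at least $N$ relays.

Using positions only, choose $N$ of these relays as *anchors*, and split $U$ into at most $33K^2$ groups of size at most $\lceil N/4\rceil$.

All transmitted signals will be multiplied by $(w^\alpha/N)^{1/2}$. In this subsection and the next, we absorb that factor into the gains. Gains between anchors and $U$ then have variance between $2^{-\alpha}/N$ and $(4K)^\alpha/N$. Let $H_D$ be the matrix from the anchors to a group $D$, and let $G$ be the matrix from the anchors to all eavesdroppers. Set $\Gamma=K^{2\alpha+200}$ and $\Gamma_1=300\Gamma^2$.

**(C2)** For each $D$, both $H_D$ and the matrix from $D$ to the anchors have their $|D|$ singular values in $[1/\Gamma,\Gamma]$. Moreover, $\sum\|H'\|^2\le1/(2\Gamma_1^2)$, where $H'$ ranges over the matrices from the nodes of each other simultaneous star satisfying (C1) to the nodes of this star.

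**(C3)** For each $D$ and $i\in D$ there is a vector $v_i$ with $H_Dv_i=\mathbf e_i$, $\|v_i\|\le\Gamma$ and $\|Gv_i\|\le\Gamma/\Gamma_1$.

The nodes can check (C1) and (C2), but not (C3). Call a point *$(\theta,w)$-sparse* if every disc centered there with radius $s\ge w$ contains at most $\theta s^2$ eavesdroppers.

**Lemma 4.** *For large $K$ there are $\rho$ and $\theta>0$ with the following property. Given any positions for which (C1) holds and the center of $S$ is $(\theta,w)$-sparse, (C2) or (C3) fails with probability at most $K^{-2}e^{-8m^2}$.*

*Proof:* We list at most $200K^2m^2$ failure events, each of probability at most $K^{-10m^2}$. For large $K$ this suffices.

A complex Gaussian vector of dimension $d\ge N/2$ and covariance at least $2^{-\alpha}I/N$ has norm at most $t$ with probability at most

$$
(2^{\alpha+1}\mathrm e\,t^2)^d. \tag{4}
$$

This follows by multiplying its maximal density by the volume of the ball.

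*Singular values.* By (2), $\|H_D\|>K^\alpha$ has probability at most $e^{-cK^\alpha N}$. If $m\ge K$, then $|D|\le N/3$. The unit sphere in $\mathbb C^D$ then has a $(\Gamma K^\alpha)^{-1}$-net of size at most $(3\Gamma K^\alpha)^{2N/3}$. If $\|H_D\|\le K^\alpha$ and some singular value is below $1/\Gamma$, then $\|x^*H_D\|\le2/\Gamma$ at a net point $x$. By (4), this has probability at most $\Gamma^{-N}$. If $m=1$, apply (4) to the single entry. The reverse matrices are treated in the same way.

*Interference.* The star at offset $\rho wz$ is at distance at least $\rho w|z|/2$. Apply (2) with $d=4w^2$ and $t=t_0|z|^{(\alpha-2)/4}$. For large $t_0$, the failure probabilities sum to at most $K^{-10m^2}$. If none of these failures occurs, then

$$
\sum\|H'\|^2\le Ct_0^2K^2\rho^{-\alpha}\sum_{z\ne0}|z|^{-1-\alpha/2},
$$

which is small enough for large $\rho$.

*Eavesdroppers.* Let $E$ be spanned by the eigenvectors of $G^*G$ with eigenvalue above $\Gamma_1^{-2}$. Separating the eavesdroppers within distance $\rho w$ of the center from the rest gives

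$$
\dim E\le\theta\rho^2w^2+\Sigma,\qquad \Sigma=\Gamma_1^2\sum_{e\text{ beyond }\rho w}\sum_j|G_{ej}|^2 .
$$

Here $\Sigma$ is a sum of independent exponential variables, each of mean at most $\Gamma_1^2(2/\rho)^\alpha$. Sparsity gives $\mathbb E\Sigma\le C\Gamma_1^2\theta w^2$.

Put $\eta=1280\ln K$. Take $\rho$ large enough that each mean is at most $1/(2\eta)$. Then take $\theta$ small enough that $\mathbb E\Sigma\le N/32$ and $\theta\rho^2w^2\le N/8$. Since $\mathbb Ee^{\eta\Sigma}\le e^{2\eta\mathbb E\Sigma}$, we have $\dim E\le N/4$ except with probability $e^{-\eta N/16}\le K^{-10m^2}$.

Fix $i\in D$, and intersect $E^\perp$ with the kernels of the other rows of $H_D$. This subspace has dimension at least $N/2$ and is independent of row $i$. By (4), the restriction of row $i$ to it has norm at least $1/\Gamma$, except with probability $\Gamma^{-N/2}$. The subspace then contains the required $v_i$. ∎

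### B. Private Communication in a Star

An *operation* moves bit strings of publicly known lengths between nodes. Here $n$ is a common scale for these lengths. An operation has *cost* $T$ if it lasts at most $Tn$ channel uses and each node spends expected energy at most $Tn$. The number of operations and codebooks will not grow with $n$. Every codebook is drawn afresh from the public randomness. Each time slot is, throughout the network, either a *downlink* slot (anchors to $U$) or an *uplink* slot ($U$ to anchors).

We analyze the *ideal execution*, in which every recipient is handed the correct string in place of the one it decodes. An operation is *reliable* if the two agree with probability tending to one. Only reliable operations will be run, so the real and ideal executions agree with probability tending to one. A node falls silent if it would exceed twice its energy budget. By the law of large numbers, this too has vanishing probability. Note that in the ideal execution, downlink signals affect nothing except the eavesdroppers' observations.

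To define secrecy, embed an operation in an arbitrary environment. The environment supplies the input strings, sees the uplink signals, and supplies uplink interference. It has no other access to the operation's codebooks or randomness. The *trace* consists of the environment's variables, the codebooks, and the eavesdroppers' noisy observations of this operation's signals.

To *zero* the operation is to run it on all-zero strings while still handing the true strings to the recipients. It is *private* if zeroing changes the law of the trace by $o(1)$ in total variation, uniformly over environments. Private operations can be zeroed one after another, even when they are simultaneous. Indeed, the other operations belong to the environment, and $Z^n$ is obtained from the trace by adding their signals.

A *service* for a square is an operation that delivers any traffic among its relays in which each relay sends and receives at most $n$ bits. Multiplying this load by $x$ multiplies the cost by $x$. A unit square has a trivial private service of cost zero.

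We use two coding facts.

*Soft covering* [18, Sec. VII]. Consider an i.i.d. random codebook whose rate exceeds the mutual information of a memoryless channel. A uniformly chosen codeword produces an output law whose expected total variation distance from the i.i.d. output law tends to zero.

*Remote generation* [15]. A node holding $x$ can make another node generate exactly $x+\mathcal{CN}(0,1)$ by sending $O(\ln(2+\mathbb E|x|^2))$ bits on average. To see this in one real coordinate, replace the Gaussian density by its infimum on each dyadic interval of length $2^{-k}$. These step functions increase to the density and have mass $1-O(2^{-k})$. The density is thus a mixture of uniform laws on dyadic intervals, with a geometric tail in $k$. The sender draws and names an interval, and the receiver samples from it. For i.i.d. blocks, a fixed budget of twice the mean length overflows with vanishing probability. We count overflow as a decoding error.

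**Lemma 5.** *Suppose a star satisfies (C1) and (C2), and $S$ has a reliable service of cost $T$. Then every node of $U$ can reliably exchange $xn/N$ bits with every anchor, in either direction, at cost*

$$
x\big(C_Kw^{\alpha-2}+CK^2(\ln K)T\big).
$$

*Here $C$ depends only on $\alpha$, and $C_K$ only on $\alpha$ and $K$. If (C3) holds and the service is private, the exchange is private.*

*Proof:* The anchors take turns as *leader*, and each leader serves the groups in turn. Every stream uses its own i.i.d. uniform $\pm1$ codebook of rate $3/4$ bit.

On the downlink, rate $1/4$ carries data and rate $1/2$ carries fresh private randomness. Given the code symbols $s\in\{\pm1\}^D$, the anchors transmit

$$
X=30\Gamma H_D^+s+\Gamma_1\Pi\zeta+\Gamma^{-1}\zeta'. \tag{5}
$$

Here $H_D^+$ is the pseudoinverse, $\Pi$ projects onto $\ker H_D$, and $\zeta,\zeta'$ are standard complex Gaussian vectors. The leader computes the first two terms. Remote generation, carried by the service of $S$, gives each anchor its coordinate of (5).

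On the uplink, the group transmits $30\Gamma s$. The anchors convey their observations to the leader by remote generation, which adds unit noise, and the leader applies the pseudoinverse. Uplink data are first encrypted with one-time pads sent on the downlink.

Every transmitted vector has covariance at most $2\Gamma_1^2I$. Averaged over the fresh codebooks, signals of different stars are centered, independent and i.i.d. in time. By (C2), the interference has covariance at most $I$. In both directions, each symbol $30\Gamma s_i$ is thus observed in independent noise of variance at most $3\Gamma^2$. Its sign is wrong with probability at most $1/300$, so rate $3/4$ is decodable.

There are $O(K^2xn)$ channel uses. Each needs physical energy at most $2\Gamma_1^2w^\alpha/N$ per node, and the periodic schedule multiplies the time by $\rho^2K^2$. In each use, every anchor exchanges $O(\ln K)$ bits with the leader. Since leadership rotates, the load on the service of $S$ is $O(K^2x\ln K)$. This proves the cost bound.

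For privacy, first zero all calls to the service of $S$. The random variables in (5) then enter the trace only through $GX+\nu$. Since $H_D^+\mathbf e_i=v_i-\Pi v_i$, changing $s_i$ from $-1$ to $1$ has the same effect as shifting $\nu$ by $60\Gamma Gv_i$ and $\zeta$ by $-60\Gamma v_i/\Gamma_1$. By (C3) and data processing, the relative entropy between the two output laws is at most

$$
2\,(60\Gamma^2/\Gamma_1)^2=0.08\text{ nats}.
$$

The mutual information of $s_i$ with the output, given the other symbols, is therefore below $1/2$ bit.

The other streams only add an independent shift to the output. Soft covering thus lets us replace the downlink codewords, one at a time, by i.i.d. symbols independent of the data. The pads then occur only in the uplink ciphertexts, which are uniform. The resulting trace has the same law whether or not the exchange is zeroed. ∎

### C. The Hierarchy

Set $f=f_0=1$ on unit squares. For a cell $Q$, put $f(Q)=0$ if one of its stars violates (C1), (C2) or (C3). Otherwise let $f(Q)$ be the average of $f$ over its children. Thus $1-f(Q)$ is the fraction of $Q$ covered by descendant cells, including $Q$ itself, that have a violation. Define $f_0$ in the same way using (C1) and (C2) only. Then $f_0\ge f$, and the nodes know $f_0$.

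Our secret sharing rests on one observation. Suppose shares are drawn uniformly subject to a linear equation whose right side is the message. If the linear map is onto when restricted to the hidden shares, the remaining shares are uniform and independent of the message. We use Vandermonde vectors $c_i\in\mathbb F^d$ over a large finite field, any $d$ of which are linearly independent.

Put $\gamma=\min\{1,(\alpha-2)/2\}$ and $q=2/\gamma$.

**Lemma 6.** *For each $t\in(0,1]$, a cell $Q$ of side $w$ has a service of cost $T(w,t)\lesssim w^{\alpha-2}t^{-q}$ that is reliable if $f_0(Q)\ge t$ and private if $f(Q)\ge t$. All cells of a tiling with $f_0\ge t$ can run it simultaneously.*

*Proof:* We use induction on $w$. Put $d=\lceil K^{2-\gamma}\rceil$ and $\delta=d/K^2$. If $K^2$ nonnegative numbers have average at least $t$, then

$$
\text{at least }d\text{ of them are }\ge t/2,\quad\text{or one of them is }\ge t/(2\delta). \tag{6}
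$$

Otherwise their average would be below $\delta\cdot t/(2\delta)+t/2=t$.

Suppose $f_0(Q)\ge t$. For each message block $W\in\mathbb F^d$, the sender draws shares $y_S\in\mathbb F$ and $z_S\in\mathbb F^d$ uniformly subject to

$$
\sum_{S:\,f_0(S)\ge t/2}y_Sc_S+\sum_{S:\,f_0(S)\ge t/(2\delta)}z_S=W,
$$

where $S$ ranges over the children of $Q$. This equation is solvable by (6).

The shares indexed by $S$ are divided equally among its anchors, sent to them, and forwarded to the recipient. A relay outside $S$ uses Lemma 5 for this. A relay inside $S$ uses the service of $S$ directly. That service runs with parameter $t/2$ for the shares $y_S$, and with parameter $t/(2\delta)$ for the shares $z_S$. All these operations are reliable.

If $f(Q)\ge t$, all stars of $Q$ satisfy (C3). Applying (6) to $f$ shows that either $d$ of the $y_S$ or one of the $z_S$ travel only through private operations. After those operations are zeroed, the visible shares are independent of the messages. Hence the service is private.

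The two types of share have $x=1/d$ and $x=1$ in Lemma 5, and the children run their services in parallel. Therefore

$$
T(w,t)\le C_Kw^{\alpha-2}+C\ln K\Big[\delta^{-1}T\Big(\frac wK,\frac t2\Big)+K^2T\Big(\frac wK,\frac t{2\delta}\Big)\Big],
$$

where $T=0$ if $w=1$ or $t>1$. The bound $T(w,t)\le2C_Kw^{\alpha-2}t^{-q}$ follows by induction once

$$
C(\ln K)K^{2-\alpha}\big(2^qK^\gamma+4^q\big)\le\tfrac12 .
$$

Since $\gamma<\alpha-2$, this holds for large $K$. ∎

### D. Probability of a Bad Cell

Fix $K,\rho,\theta$ as above, and put $\theta'=\theta/1000$. Call a cell *good* if $f\ge1/2$, and *bad* otherwise. All cells considered lie inside $[0,M]^2$.

We need a counting bound. Suppose regions $V$ carry weights $a_V$ and events, and that the events of any disjoint family all occur with probability at most $\exp(-2c\sum a_V)$. Summing over families gives

$$
\mathbb P\big(\text{the events occur on a disjoint family of weight}\ge a\big)\le e^{-ca}\prod_V(1+e^{-ca_V}). \tag{7}
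$$

**Lemma 7.** *Consider disjoint cells with sides $w_i$ and total area $\mathcal A$.*

*(a) Fix any eavesdropper positions for which the center of each cell is $(\theta',w_i)$-sparse. Then all the cells are bad with probability at most $2\exp(-\mathcal A/(4K^2))$.*

*(b) Let the eavesdroppers be Poisson with $\lambda_e\le\theta'/(4\pi\mathrm e^2)$. If all $w_i$ exceed a suitable constant, then all the cells are bad with probability at most $e^{-2c_0\mathcal A}$, where $c_0>0$ is a constant.*

*Proof:* (a) A descendant cell of side $Km$ can have a violation for three reasons.

The first is that one of its stars has a center that is not $(\theta,Km)$-sparse. Some disc about that center, of radius $s\ge Km$, then holds more than $\theta s^2$ eavesdroppers. The doubled disc contains the descendant. Sparsity of the $i$th cell forces $s<w_i$, so all such discs lie in a disc with at most $4\theta'w_i^2$ eavesdroppers. Select disjoint discs greedily by decreasing radius. Their fourfold dilates cover these descendants, and have total area at most $64\pi\theta'w_i^2/\theta\le w_i^2/4$.

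The second reason is that one of its stars violates (C1). This has probability at most $K^22^{m^2}e^{-\lambda_lm^2/32}$. We fix $\lambda_l$ so that this is at most $e^{-8m^2}$ for all $m$. These events are independent for disjoint cells.

The third reason is that a star with (C1) and a sparse center violates (C2) or (C3). Given all positions, Lemma 4 bounds this probability by $e^{-8m^2}$. The event involves only gains into nodes of the cell, and gains from those nodes to eavesdroppers. These events are therefore conditionally independent for disjoint cells.

If all the given cells are bad, the second or third reason covers area at least $\mathcal A/8$. The maximal descendants affected by that reason are disjoint. Put $n_0=\mathcal A/K^2$. There are at most $n_0/m^2$ descendants of side $Km$. Using weights $m^2$ and $c=4$ in (7) bounds each of the two cases by

$$
\exp\Big(-\frac{n_0}2+n_0\sum_{m\ge1}m^{-2}e^{-4m^2}\Big)\le e^{-n_0/4}.
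$$

(b) If the cells with sparse centers have area at least $\mathcal A/2$, apply (a) given the eavesdropper positions. Every other cell lies in a concentric disc of integer radius $s\ge w_i$ holding more than $\theta's^2/4$ eavesdroppers. For a given disc, the Poisson tail bound makes this probability at most $e^{-\theta's^2/4}$, independently over disjoint discs.

If those other cells have area at least $\mathcal A/2$, greedy selection gives disjoint discs with $9\pi\sum s^2\ge\mathcal A/2$. By (7), this has probability at most

$$
\exp\Big(-\frac{\theta'\mathcal A}{144\pi}+\sum_i\sum_{s\ge w_i}e^{-\theta's^2/8}\Big).
$$

For large $w_i$, the two cases give the claim. ∎

## V. End-to-End Secure Transmission

We now connect sources to destinations. The shares of a message are close together near its two ends, where they need large cells. Farther out they spread apart, and smaller, cheaper cells suffice.

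Let $\bar r=r+2$. The protocol has two scales $w_*\le w_0$. Here $w_0$ is a power of $K$, and $w_*\ge C_*\sqrt{\ln\bar r}$ for a large constant $C_*$. All cell services run with $t=1/2$. Pairs within $C(\bar r+w_0)$ of the boundary of the network are not served, and their fraction vanishes as $M\to\infty$.

### A. Access and Routing

Tile the plane by cells of side $w_0$. Admit a pair if each of its endpoints lies in a tile with at most $20\lambda_lw_0^2$ nodes. Split the nodes of such a tile into boundedly many sets of size at most $K^2w_0^2$. Each set forms a star with the adjacent tile on the right, which we call its *access cell*. By Lemmas 5 and 6, endpoints can exchange $O(n)$ bits with the anchors of their access cells at cost $O(w_0^{\alpha-2})$.

For a pair with endpoints $x,y$, define

$$
\ell(z)=\max\{w_0,\min(|z-x|,|z-y|)\},\qquad w(z)=\max\{w_*,w_0^2/\ell(z)\}.
$$

The function $w(z)$ is 1-Lipschitz and at most $w_0$. Both functions change by bounded factors over distances $O(w_0)$.

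Choose an even number $p\ge\bar r$ of equally spaced angles in $[-\pi/4,\pi/4]$. For each angle, a *route* leaves $x$ at that angle to the segment $xy$, continues to the perpendicular bisector, and then runs straight to $y$. Place waypoints along it, with steps of length $w(z)/2$ and possibly a shorter last step.

At each waypoint $z$, choose a cell containing $z$ with side in $[w(z),Kw(z))$, called a *station*. The two access cells are added as the first and last stations. Any two consecutive stations lie in a common *hop cell* of side comparable to $w(z)$.

A route is *available* if all its stations and hop cells have $f_0\ge1/2$. An admitted pair is served if both access stars satisfy (C1) and (C2), and at least $p/2$ routes are available. Its source draws one share for each available route, uniformly subject to

$$
\sum_iy_ic_i=W\in\mathbb F^{p/2}.
$$

At every station, the shares of a route are spread evenly over at least one eighth as many relays as the station's area. These relays exist by (C1). At access cells we use the anchors. The service of the hop cell moves the shares to the next station.

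### B. Outage Probabilities

Let $Q$ be a cell used by the pair. Write $w_Q$ for its side and $\ell_Q$ for the value of $\ell(\cdot)$ at its center. Then $w_Q\asymp\max\{w_*,w_0^2/\ell_Q\}$. The fraction of routes using $Q$ is

$$
O(w_Q/\ell_Q)=O(w_Q^2/w_0^2). \tag{8}
$$

If $\ell_Q\le Cw_0$, this is trivial. Otherwise, a route using $Q$ meets a disc of radius $O(w_Q)$ about its center. That disc subtends an angle $O(w_Q/\ell_Q)$ at both endpoints, and $1/p=O(w_Q/\ell_Q)$.

Suppose more than half the routes contain a bad cell. By (8), the bad cells used by the pair have areas summing to at least $cw_0^2$. Intersecting used cells have comparable sides, so each meets boundedly many others. Some disjoint family of bad cells thus has area at least $c'w_0^2$.

The pair uses $O(\bar r^2)$ cells of each side. The lower bound on $w_*$ therefore gives $\sum_Qe^{-c_0w_Q^2}\lesssim1$. By Lemma 7(b) and (7), more than half the routes contain a bad cell with probability at most $Ce^{-cw_0^2}$.

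Poisson tail bounds and Lemma 4 give the same estimate for failure of admission, or of (C1)–(C3) in an access star. Conditioning on the pair does not affect these estimates. An added source only helps (C1), and the fading estimates hold for all positions.

Outside these events, the pair is served, its access operations are private, and at least $p/2$ of its routes use only private services. Zero all private operations. The visible shares are then independent of $W_i$, jointly with all other messages. Thus $W_i$ is within $o(1)$ in total variation of being independent of the eavesdroppers' view and the other messages. Since $W_i$ has $O(n)$ bits, the leakage is $o(n)$. Both outage probabilities are consequently at most

$$
Ce^{-cw_0^2}. \tag{9}
$$

### C. Throughput

Divide each message into as many blocks as the longest route has steps, and pipeline the blocks. This at most doubles the number of rounds. In each round, every access operation and every cell service is called a bounded number of times.

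Fix a hop cell of side $w$. A route uses it boundedly many times, so by (8) one pair sends $O(w/\ell_Q)$ blocks through it per round. Every pair that uses it has $\ell_Q\lesssim D_w$, where

$$
D_w=\begin{cases}\bar r+w_0,&w\le Cw_*,\\ \min\{\bar r+w_0,\;w_0^2/w\},&w>Cw_*.\end{cases}
$$

There are $O(s^2)$ admitted endpoints within any distance $s\ge w_0$. Summing over dyadic annuli shows that the cell carries $O(wD_w)$ blocks per round. The load per relay is $O(D_w/w)$, so Lemma 6 gives cost $O(D_ww^{\alpha-3})$. Time sharing over sides and tilings yields a total cost of order at most

$$
w_0^{\alpha-2}+(\bar r+w_0)w_*^{\alpha-3}+\sum_{\substack{w=K^j\\ w_*\le w\le Cw_0}}\min\{\bar r+w_0,\;w_0^2/w\}\,w^{\alpha-3}. \tag{10}
$$

After idling to meet the power constraint, every served pair has rate at least a constant divided by (10).

For $\alpha\le3$, take $w_*=w_0\asymp\bar r+\sqrt\Lambda$. Then (10) is $O(w_0^{\alpha-2})$.

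For $\alpha>3$, take $w_*=C_*\sqrt{\ln\bar r}$ and $w_0\asymp w_*+\sqrt\Lambda$. The sum in (10) is then

- $O\big((\bar r+w_0)^{4-\alpha}w_0^{2(\alpha-3)}\big)$ for $3<\alpha<4$,
- $O(w_0^2\ln\bar r)$ for $\alpha=4$,
- $O(w_0^{\alpha-2})$ for $\alpha>4$.

In every case, a large enough constant in $w_0$ makes (9) smaller than $\min(\sigma,\epsilon)$. Returning to the original unit of length, we have proved the following.

**Theorem 2.** *There is $\kappa=\kappa(\alpha)>0$ such that, if $\lambda_e\le\kappa\lambda_l$, then*

$$
\frac1{\tau(r,\epsilon)}\lesssim\Psi(r,\Lambda)+\mathbf 1_{\{\alpha>3\}}\,r(1+\ln r)^{(\alpha-3)/2}+\mathbf 1_{\{\alpha=4\}}\,\Lambda\ln r .
$$

### D. Arbitrary Eavesdropper Distributions

**Theorem 3.** *There is $\kappa'=\kappa'(\alpha)>0$ with the following property. For every $w\ge r$, there is a protocol of rate $cw^{2-\alpha}$ that works as follows against every deterministic set of eavesdropper positions. Suppose each disc of radius $s\ge w$ about a source contains at most $\kappa'\lambda_ls^2$ eavesdroppers, and the source is at distance at least $Cw$ from the boundary. Then its pair is served and secure with probability at least $1-Ce^{-cw^2}$.*

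*Proof:* Use the protocol above with $w_*=w_0\asymp w$ and $w_0\ge w$. Its cost (10) is $O(w^{\alpha-2})$. The pair uses boundedly many cells, all of side at least $w_0$ and within distance $C(\alpha)w_0$ of the source. For small $\kappa'$, their centers are all $(\theta',w_0)$-sparse. Apply Lemma 7(a) to each cell, and treat admission and access as in Section V-B. ∎

By conditioning, Theorem 3 applies to every eavesdropper process independent of the nodes.

## VI. The Throughput–Security Tradeoff and Discussion

Combining Theorems 1 and 2 gives the main result.

**Theorem 4.** *Let $\alpha>2$ and $0<\lambda_e\le\kappa(\alpha)\lambda_l$. For all $r\ge1$ and $0<\epsilon\le1/\mathrm e$,*

$$
\frac{c}{L(r)\,\Psi(r,\ln\frac1\epsilon)}\le\tau(r,\epsilon)\le\frac{C\,L(r)}{\Psi(r,\ln\frac1\epsilon)},
$$

*where $L(r)=1$ for $\alpha<3$ and $L(r)=(1+\ln r)^\alpha$ for $\alpha\ge3$.*

The gap does not depend on $\epsilon$. For a fixed link distance, as in [2], the order is therefore exact for every path loss exponent.

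**Corollary 1.** *Under the same conditions, for fixed $r$,*

$$
\tau(r,\epsilon)=\Theta\Big(\big(\ln\tfrac1\epsilon\big)^{1-\alpha/2}\Big)\qquad(\epsilon\to0).
$$

*Remark 1:* Equivalently, the least secrecy outage probability at a small throughput $\tau$ is $\exp(-\Theta(\tau^{-2/(\alpha-2)}))$. For $\alpha=4$, throughput is inversely proportional to the number of digits of security. The collapse at positive $\epsilon$ found in [2] is thus a property of the scheme analyzed there. On the other hand, no protocol has positive throughput at $\epsilon=0$.

*Remark 2:* Over long distances, a great deal of security costs no throughput in order, apart from the factor $L(r)$. The distance bound in Theorem 1 holds without any secrecy constraint, and it dominates in the ranges shown in Table I. The extra term for $3<\alpha<4$ comes from long, thin walls that separate many pairs at once.

**Table I. Regimes of the tradeoff**

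| Path loss | $\Psi(r,\Lambda)$ | Distance term dominates when |
|---|---|---|
| $2<\alpha\le3$ | $r^{\alpha-2}+\Lambda^{\alpha/2-1}$ | $\Lambda\lesssim r^2$ |
| $3<\alpha<4$ | $r+r^{4-\alpha}\Lambda^{\alpha-3}+\Lambda^{\alpha/2-1}$ | $\Lambda\lesssim r$ |
| $\alpha\ge4$ | $r+\Lambda^{\alpha/2-1}$ | $\Lambda\lesssim r^{2/(\alpha-2)}$ |

*Remark 3:* A guard zone must be inspected and found empty. Theorem 3 needs neither. It allows order $\lambda_lw^2$ colluding eavesdroppers to sit arbitrarily close to the source.

## VII. Conclusions

We determined the order of the throughput cost of secrecy over all protocols, against colluding eavesdroppers at unknown locations. The cost is a power of $\ln(1/\epsilon)$, and (1) describes how it combines with the cost of end-to-end distance. The achievable rate carries over to any eavesdropper distribution that satisfies a large-scale density bound.

The result has limits. The constants are far from practical, and $\kappa(\alpha)$ is small. For larger density ratios we have proved only the upper bound. Logarithmic factors in $r$ remain for $\alpha\ge3$. The protocol assumes trusted relays, knowledge of the legitimate channels, and long blocks, so the tradeoff under a delay constraint is still open.
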